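\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\kb}{\bar{\kappa}}

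\title{Level structures and fields of definition of isogenous K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smallest ramification index of a $p$-adic field over which all the $p^k$-torsion in the geometric Brauer group of a K3 surface can be Galois invariant. It follows that full level structures on K3 surfaces over number fields are bounded in terms of the degree alone. Valloni obtained such a bound from the Shafarevich conjecture, for a restricted class of N\'eron--Severi lattices. We also remove the rationality of the N\'eron--Severi group from his descent criterion for isogenous K3 surfaces, and we bound the divisibility of transcendental lattices over fields of given degree.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{isogeny} between complex projective K3 surfaces is a Hodge isometry $f\colon \T(Y,\Q)\to \T(X,\Q)$ of rational transcendental lattices. Suppose that $X$ is defined over a number field $K$, and let $\rho_f$ be the representation of $G_K$ on $\T(Y)\otimes\A_f$ obtained by transporting that of $X$ along $f$. Valloni \cite[Theorem 1.1]{Val} proved that $Y$, $f$ and every class in $\NS(Y)$ can be simultaneously defined over $K$ exactly when $\rho_f$ preserves $\T(Y)\otimes\widehat\Z$ and acts trivially on the discriminant group $A_Y$. We begin by dropping the requirement on the divisor classes. Write $\mathrm O^+(\NS(Y))$ for the group of isometries that preserve the positive cone.

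\begin{thm}\label{descent}
The pair $(Y,f)$ can be defined over $K$ if and only if:
\begin{enumerate}
\item[(a)] the lattice $\T(Y)\otimes\widehat\Z$ is stable under $\rho_f$;
\item[(b)] the induced action on $A_Y$ lifts to a continuous homomorphism $G_K\to \mathrm O^+(\NS(Y))$.
\end{enumerate}
If the field of Hodge endomorphisms of $\T(Y,\Q)$ is totally real, then $Y$ has a model over $K$ if and only if the same conditions hold with $\mathrm O(\NS(Y))$ in place of $\mathrm O^+(\NS(Y))$.
\end{thm}

Proposition \ref{twists} also covers complex multiplication. The proof adapts the descent argument of \cite{Val}; see also \cite[\S2.3]{Yan} for isogenies given on the whole of $\mathrm H^2$.

Our main concern is how large a field must be for such conditions to hold. We say that $X/K$ has \emph{full level} $d$ if $\Br(\overline X)[d]\subset\Br(\overline X)^{G_K}$. For a principally polarized abelian variety, the Weil pairing shows that full level $d$ forces $\mu_d\subset K$. This argument is not available for K3 surfaces, where the pairing takes values in a trivial Galois module. Using his criterion and Kneser neighbors, Valloni \cite[Theorem 1.5]{Val} bounded $d$ in terms of $[K:\Q]$ under either of two open conjectures: that of Shafarevich on the finiteness of N\'eron--Severi lattices, or a uniform bound for the size of isogeny classes. Both implications also need hypotheses on $X$, such as $\rho(\overline X)\ge3$ for the first one.

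We show that neither the conjectures nor the hypotheses are needed. The obstruction is local, and it can be computed exactly. For a prime $p$ and $k\geq1$, put
\[
e(p,k)=p^{k-1}\Bigl\lceil\frac{p-1}{6}\Bigr\rceil\quad(p\text{ odd}),\qquad e(2,k)=2^{\max(k-2,\,0)}.
\]

\begin{thm}\label{local}
Let $F/\Q_p$ be a finite extension of ramification index $e$, and let $X/F$ be any K3 surface with full level $p^k$.
\begin{enumerate}
\item The integer $p^{k-1}$ divides $2e$, and $e\ge e(p,k)$.
\item If $p\ge5$ and $X$ also has full level $d'$ for some $d'\ge3$ prime to $p$, then $(p-1)s\le e/p^{k-1}\le(p+1)s$ for some integer $s\ge1$.
\end{enumerate}
The inequality in (1) is optimal for all $p$ and $k$: there is a K3 surface with full level $p^k$ over a number field of degree $2e(p,k)$ in which every prime above $p$ has ramification index $e(p,k)$.
\end{thm}

No assumption is made on the reduction of $X$, and $p$ may divide the discriminant of $\NS(\overline X)$. In the following, $\rad(d)$ is the product of the primes dividing $d$.

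\begin{thm}\label{global}
Let $X$ be any K3 surface with full level $d$ over a number field of degree $N$. Then:
\begin{enumerate}
\item $d/\rad(d)$ divides $2N$;
\item $p^{k-1}(p-1)\le 6N$ for every prime power $p^k$ dividing $d$;
\item $d\le\exp\bigl(C\sqrt{N\log 2N}\bigr)$, with an absolute effective constant $C$.
\end{enumerate}
\end{thm}

In particular, the least degree of a number field carrying a K3 surface with full level $p^k$ lies between $e(p,k)$ and $2e(p,k)$. We also obtain a part of the Shafarevich conjecture, and a uniform measure of the strength of condition (b).

\begin{cor}\label{content}
For K3 surfaces $Y$ over number fields of degree $N$, the largest integer dividing the intersection form of $\T(Y_\C)$ is bounded in terms of $N$. If moreover the Galois action on $\NS(\overline Y)$ is trivial and some isogeny maps $\T(Y_\C)$ into $d\cdot\T(X)$, then $d$ divides $2N$.
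\end{cor}

Uniform bounds for Brauer groups are known for K3 surfaces with complex multiplication \cite{OS}, and at a fixed prime in one-parameter families \cite{VV,CC,BBV}. In general they follow from Coleman's conjecture \cite{OSZ}. Those results concern the whole invariant group, which we do not bound. We also do not know whether the bound in Theorem \ref{global}(3) can be made polynomial when $d$ has many prime factors.

The divisibility in Theorem \ref{local} comes from Tate's normalized traces \cite{Tat}. For the rest, we use a local form of the Kuga--Satake construction and study its Breuil--Kisin module. The main point is that triviality modulo $p^k$ forces the reduction of this module to descend $k-1$ times along Frobenius (Proposition \ref{frobenius}). The action of inertia on the descended lattice, tame or wild, then gives the constant $6$. For $k=1$ and good reduction the argument is in the spirit of Raynaud \cite{Ray}, and the estimate of an annihilator ideal in Proposition \ref{frobenius} follows an idea of Li and Liu \cite[\S3.1]{LL}.

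\subsection{Notation and conventions}
Number fields are subfields of $\C$. We write $G_F$ for the absolute Galois group of a field $F$, and $I_F$ for its inertia subgroup when $F$ is $p$-adic. The \emph{exponents} of an invertible matrix over a discretely valued field are the valuations of its elementary divisors. For invertible matrices, $g\sim g'$ means equality up to an invertible scalar. We write $\Ad(g)$ for the matrix of $x\mapsto gxg^{-1}$; its entries are the products of an entry of $g$ and an entry of $g^{-1}$. Standard facts on K3 surfaces can be found in \cite{Huy}.

\section{Preliminaries on Galois representations and Breuil--Kisin modules}

This section collects the results from $p$-adic Hodge theory that we use.

\subsection{The transcendental lattice and its inertial type}
For a K3 surface $X$ over a field of characteristic zero, let $\T_p(X)\subset \mathrm H^2_{\text{\'et}}(\overline X,\Z_p(1))$ be the orthogonal complement of $\NS(\overline X)$. Its rank $t$ is at most $21$. The Kummer sequence and Poincar\'e duality give an equivariant isomorphism
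\[
\Br(\overline X)[p^k]\cong\Hom(\T_p(X),\Z/p^k).
\]
Thus $X$ has full level $p^k$ if and only if the Galois action on $\T_p(X)/p^k$ is trivial.

Let the base field be a finite extension $F/\Q_p$. Then $V=\T_p(X)\otimes\Q_p$ is potentially semistable, with Hodge--Tate weights $-1,0,1$ of multiplicities $1,t-2,1$; see \cite{Tsu}. Its \emph{inertial type} $\tau$ is the representation of $I_F$ on $D_{\mathrm{pst}}(V)$. It has finite image, and $V$ is semistable over $L$ if and only if $I_L\subset\ker\tau$.

\begin{lemma}\label{type}
The character of $\tau$ takes values in $\Z$. If $X$ has full level $d'\ge3$ with $p\nmid d'$, then $\tau$ is trivial.
\end{lemma}

\begin{proof}
Let $\sigma\in I_F$. Ochiai \cite{Och} proved that, for a smooth proper variety over $F$, the alternating sum of the traces of $\sigma$ on $\ell$-adic cohomology is an integer independent of $\ell\ne p$, and equals the corresponding sum for $D_{\mathrm{pst}}$ of $p$-adic cohomology. Subtracting the contributions of $\mathrm H^0$, $\mathrm H^4$ and $\NS(\overline X)$, we get $\Tr\tau(\sigma)=\Tr(\sigma\mid\T_\ell(X))\in\Z$.

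For the second claim, choose a prime power $\ell^j\ge3$ dividing $d'$. The eigenvalues of $\sigma$ on $\T_\ell(X)$ are roots of unity by Grothendieck's monodromy theorem. They are congruent to $1$ modulo $\ell^j$, hence equal to $1$. So $\Tr\tau(\sigma)=t$.
\end{proof}

\subsection{Breuil--Kisin modules}\label{BK}
Let $L/\Q_p$ be finite, with residue field $\kappa$, ramification index $e_L$ and uniformizer $\pi$. Let $\fS=W(\kappa)[[u]]$, with the Frobenius $\varphi$ that sends $u$ to $u^p$. The minimal polynomial of $\pi$ over $W(\kappa)$ has the form
\[
E=u^{e_L}+pc,\qquad c\in\fS^\times.
\]
Let $\C_p^\flat$ be the tilt of $\C_p$, with valuation ring $\Oo^\flat$ and maximal ideal $\mathfrak m$. A compatible system of $p$-power roots of $\pi$ gives embeddings $\fS\subset W(\Oo^\flat)$ and $\kappa[[u]]\subset\Oo^\flat$. The Galois equivariant isomorphism
\begin{equation}\label{tilt}
\Oo^\flat/u^{e_L}\cong\Oo_{\C_p}/p
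\end{equation}
sends $u$ to $\pi$.

Let $\Oo_{\mathcal E}$ be the $p$-adic completion of $\fS[1/u]$. We denote by $B\mapsto M(B)\subset W(\C_p^\flat)\otimes B$ Fontaine's exact tensor functor from $\Z_p$-representations of $G_L$ to \'etale $\varphi$-modules over $\Oo_{\mathcal E}$. If $G_L$ acts trivially on $B/p^k$, then $M(B)/p^k=\Oo_{\mathcal E}\otimes B/p^k$, with $\varphi$ acting on the first factor.

\begin{thm}[Kisin, Gee--Liu]\label{kisin}
Let $B$ be a stable lattice in a semistable representation of $G_L$.
\begin{enumerate}
\item There is a unique finite free $\fS$-submodule $\fM=\fM(B)$ of $M(B)$ with $\Oo_{\mathcal E}\otimes\fM=M(B)$ and $(\varphi^*\fM)[1/E]=\fM[1/E]$, where $\varphi^*\fM$ is the $\fS$-span of $\varphi(\fM)$. It is functorial in $B$.
\item The relative position of $\fM$ and $\varphi^*\fM$ over the discrete valuation ring $\fS_{(E)}$ is given by the Hodge--Tate weights.
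\item Suppose that the action on $B$ extends to $G_F$, with $L/F$ Galois. Then $W(\Oo^\flat)\otimes_\fS\fM\subset W(\C_p^\flat)\otimes B$ is stable under $G_F$. The induced representation of $I_F$ on $W(\kb)[1/p]\otimes_\fS\fM$ is, up to a Frobenius twist, the inertial type of $B[1/p]$.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite[\S1.2, 1.3.15, 2.1.5, 2.1.12, 2.1.15]{Kis}, and for (3) see \cite[Appendix F]{EG}. These references assume that the weights have one sign, which can be arranged by a Tate twist. By uniqueness, $\fM$ commutes with tensor products and duals.

\section{Level structures and lattices}

In this section we prove Theorem \ref{local}. We keep its notation and put $q=p^{k-1}$.

\subsection{A Hodge--Tate period}
The first lemma applies to $\T_p(X)$ by the Hodge--Tate decomposition. Here $v(p)=1$, and $\chi$ is the cyclotomic character.

\begin{lemma}\label{period}
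Let $T$ be a $\Z_p$-lattice with a continuous action of $G_F$ that is trivial on $T/p^k$. If there is a nonzero equivariant linear map $T\to\C_p(1)$, then $p^{k-1}$ divides $2e$.
\end{lemma}

\begin{proof}
Identify $\C_p(1)$ with $\C_p$, and let $y$ have minimal valuation in the image of $T$. Then $\chi(\sigma)\sigma(y)/y\in1+p^k\Oo_{\C_p}$ for $\sigma\in G_F$. With $b=\log y$, where $\log p=0$, this gives $\log\chi(\sigma)+\sigma b-b\in p^k\Oo_{\C_p}$.

Let $F_0\subset F$ be the maximal unramified subfield. Let $\gamma_1,\dots,\gamma_e$ represent $G_{F_0}/G_F$, and put $b'=\sum\gamma_jb$. For $\sigma\in G_{F_0}$, write $\sigma\gamma_j=\gamma_{j'}\sigma_j$ with $\sigma_j\in G_F$. Since $\prod\chi(\sigma_j)=\chi(\sigma)^e$, we obtain
\begin{equation}\label{cocycle}
e\log\chi(\sigma)+\sigma b'-b'\in p^k\Oo_{\C_p}\qquad(\sigma\in G_{F_0}).
\end{equation}
After changing $b'$ by an element of $p^k\Oo_{\C_p}$, we may assume that it is algebraic.

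Let $F_\infty=\bigcup F_n$ be the cyclotomic $\Z_p$-extension of $F_0$, and let $F'/F_\infty$ be a finite Galois extension containing $b'$. By \cite[Proposition 9]{Tat}, the trace of $\Oo_{F'}$ contains the maximal ideal of $\Oo_{F_\infty}$. Choose $\alpha\in\Oo_{F'}$ with $v(\Tr\alpha)\le1/3$, and put $b''=\Tr(\alpha b')/\Tr\alpha\in F_\infty$. As $\log\chi$ vanishes on $G_{F_\infty}$, \eqref{cocycle} gives $v(b''-b')\ge k-1/3$.

Take $n\ge1$ with $b''\in F_n$. By the conductor-discriminant formula, the different of $F_n/F_0$ has valuation $n+(1-p^{-n})\frac{p-2}{p-1}$ for odd $p$, and $n+1-2^{-n}$ for $p=2$. Both are at least $n+1/3$. The element $e\log\chi(\sigma)+\sigma b''-b''$ of $F_n$ has valuation at least $k-1/3$, so its trace to $F_0$ is divisible by $p^{n+k}$. This trace is $p^ne\log\chi(\sigma)$. We conclude because $\log\chi(G_{F_0})=2p\Z_p$.
\end{proof}

This proves Theorem \ref{local}(1) for $p\le7$. Until \S\ref{examples} we assume that $p\ge5$.

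\subsection{A Clifford lattice}
We replace $\T_p(X)$, which need not be self-dual, by a matrix algebra, without losing any of the level.

\begin{lemma}\label{clifford}
There is an action of $G_F$ on the algebra $B=\mathrm M_n(\Z_p)$, with $n$ a power of $2$, such that:
\begin{enumerate}
\item the action on $B/p^k$ is trivial;
\item $B[1/p]$ contains $V$ and is a summand of a sum of tensor powers of $V$;
\item the set of Hodge--Tate weights of $B[1/p]$ is $\{-1,0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $p$ is odd, $\T_p(X)$ has an orthogonal basis $x_1,\dots,x_t$. Put $\alpha_a=(x_a,x_a)$, and let $\Oo$ be the ring of integers of $\Q_p(\sqrt{\alpha_1},\dots,\sqrt{\alpha_t})$. The vectors $y_a=x_a/\sqrt{\alpha_a}$ are orthonormal. Let $H$ be the Clifford algebra of $\bigoplus\Oo y_a$, with $y_a^2=1$, and put $B=\End_{\Z_p}(H)$. The rank of $H$ is a power of $2$. The group $\mathrm{GSpin}(V)$ acts on $H[1/p]=\Cl(V)\otimes\Oo[1/p]$ by left multiplication. Hence $B[1/p]$ is an algebraic representation of $\SO(V)$, and it contains $V$ as a space of left multiplications. The image of $G_F$ is a pro-$p$ subgroup of $\mathrm O(V)$, so it lies in $\SO(V)$. This gives (2).

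Let $\gamma$ lie in this image. In the basis $(y_a)$, the $(a,b)$ entry of $\gamma-1$ lies in $p^k\sqrt{\alpha_a/\alpha_b}\,\Oo$. It equals the $(b,a)$ entry of $\gamma^{-1}-1$, so it also lies in $p^k\sqrt{\alpha_b/\alpha_a}\,\Oo$. Therefore it lies in $p^k\Oo$. It follows that $\xi=\log\gamma$ is a skew-symmetric matrix with entries $\xi_{ab}\in p^k\Oo$. Its image under the standard map $\mathfrak{so}(V)\to\Cl(V)$ is $\tilde\xi=\frac14\sum\xi_{ab}y_ay_b\in p^kH$. Then $\exp\tilde\xi\in1+p^kH$ is a lift of $\gamma$ to $\mathrm{GSpin}(V)$. So $\gamma$ preserves $B$ and acts trivially on $B/p^k$.

Finally, the Hodge--Tate cocharacter scales two isotropic vectors $x,y\in V\otimes\C_p$ by $s$ and $s^{-1}$, and fixes their orthogonal complement. Normalize them by $xy+yx=1$. Then $xy$ and $yx$ are complementary idempotents, and the cocharacter lifts to $s\mapsto sxy+yx$. This lift has weights $0$ and $1$ on the Clifford algebra, which gives (3).
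\end{proof}

We may replace $F$ by a finite unramified extension. So we can assume that there is a totally ramified Galois extension $L/F$ with $I_L=\ker\tau$. Put $\Gamma=\Gal(L/F)$, so that $e_L=e|\Gamma|$. By Lemma \ref{clifford}(2), $B[1/p]$ is semistable over $L$. We use the notation of \S\ref{BK}, and put $\fS_k=\fS/p^k$ and $R=\fS_k[1/u]=\Oo_{\mathcal E}/p^k$. Then $M(B)/p^k=\mathrm M_n(R)$, with $\varphi$ acting entrywise.

\begin{lemma}\label{matrices}
The algebra $\fM(B)$ is isomorphic to $\mathrm M_n(\fS)$. There are $g\in\GL_n(R)$ and $Q\in\GL_n(\fS)$ such that $\fM(B)/p^k=g\mathrm M_n(\fS_k)g^{-1}$ and
\begin{equation}\label{phig}
\varphi(g)\sim gA,\qquad A=\Delta Q,\qquad\Delta=\diag(1,\dots,1,E,\dots,E),
\end{equation}
where both $1$ and $E$ occur in $\Delta$.
\end{lemma}

\begin{proof}
Applying $\fM$ to the isomorphism $B\otimes B^{\mathrm{op}}\to\End(B)$ shows that $\fM(B)$ is an Azumaya algebra. It is split, because $\fS$ is complete local with finite residue field. Fix an isomorphism with $\mathrm M_n(\fS)$.

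The ring $\fS[1/E]$ has trivial Picard group. By Skolem--Noether, the Frobenius of $\fM(B)$ is therefore $x\mapsto A\varphi(x)A^{-1}$ for some $A\in\GL_n(\fS[1/E])$. Scale $A$ so that it lies in $\mathrm M_n(\fS)$ and is not divisible by $E$. By Theorem \ref{kisin}(2), $\Ad(A)$ has a pole of order exactly one along $E$. So $EA^{-1}$ is integral, while $A^{-1}$ is not. The cokernel of $A$ is thus a nonzero module over $\fS/E=\Oo_L$. It has projective dimension one over $\fS$, hence depth one, so it is free over $\Oo_L$. Lift a basis of it to $\fS^n$, and complete the lifts to a basis by vectors in the image of $A$. This gives $A=Q_1\Delta Q_2$ with $Q_1,Q_2\in\GL_n(\fS)$. Changing our isomorphism by $Q_1$ replaces $A$ by $Q_1^{-1}A\varphi(Q_1)$, which has the required form.

Since $R$ is local, the induced automorphism of $\mathrm M_n(R)$ is $\Ad(g)$ for some $g$. Its compatibility with Frobenius says that $\varphi(g)\sim gA$.
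\end{proof}

\subsection{Descent along Frobenius}
Let $\bar g\in\GL_n(\kappa((u)))$ be the reduction of $g$. Let $\lambda$ be the difference between its largest and smallest exponents, and put $w=u^q$.

\begin{lemma}\label{exponents}
One has $(p-1)\lambda\le e_L\le(p+1)\lambda$. The exponents of $\bar g$ lie in the union of two intervals of length $\lambda/p$.
\end{lemma}

\begin{proof}
The matrices $\Ad(\bar g)^{\pm1}$, $\Ad(\varphi(\bar g))$ and $\Ad(\bar A)$ have poles of order exactly $\lambda$, $p\lambda$ and $e_L$. So both inequalities follow from \eqref{phig}. Left multiplication by $\bar g$ shifts the $j$-th exponent of a matrix by an amount between the smallest and the largest exponent of $\bar g$. The exponents of $\bar A$ are $0$ and $e_L$, so those of $\varphi(\bar g)\sim\bar g\bar A$ lie in two intervals of length $\lambda$. They are $p$ times those of $\bar g$.
\end{proof}

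\begin{prop}\label{frobenius}
There is $g_0\in\GL_n(\kappa((w)))$ with $\fM(B)/p=g_0\mathrm M_n(\kappa[[u]])g_0^{-1}$. In particular, $q$ divides $\lambda$.
\end{prop}

\begin{proof}
\emph{Step 1: a small denominator.} Let $J\subset\fS_k$ be the ideal of those $\beta$ for which $\beta\Ad(g)$ has entries in $\fS_k$. It contains a power of $u$, so its image in $\kappa[[u]]$ is $(u^a)$ for some $a\geq0$. The elements $1,u,\dots,u^{p-1}$ form a basis of $\fS_k$ over $\varphi(\fS_k)$, and of $R$ over $\varphi(R)$. So the corresponding ideal for $\Ad(\varphi(g))$ is $\varphi(J)\fS_k$. Since $E\Ad(A)$ is integral, \eqref{phig} gives $EJ\subset\varphi(J)\fS_k$. Modulo $p$ this says that $e_L+a\ge pa$. As $p\ge5$, we get
\begin{equation}\label{small}
2a+1\le e_L.
\end{equation}
Fix $\beta\in J$ with $\beta\equiv u^a\pmod p$.

\emph{Step 2: the substitution $u\mapsto zu$.} For $0\le j\le k-1$ put
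\[
S_j=(\fS/p^{k-j})[z]/(z^{p^j}-1),
\]
and write $x\mapsto x^z$ for the substitution $u\mapsto zu$. We claim that, over $S_j[1/u]$,
\begin{equation}\label{claim}
g^{-1}g^z\sim h_j\quad\text{for some }h_j\in1+u\mathrm M_n(S_j).
\end{equation}
For $j=0$ we have $z=1$, and there is nothing to prove. Let $j\ge1$ and assume the claim for $j-1$. We work over
\[
S=(\fS/p^{k-j+1})[z]/(z^{p^j}-1),
\]
a local ring whose maximal ideal contains $u$. Extend Frobenius to $\varphi\colon S_{j-1}\to S$ by $\varphi(z)=z^p$, so that $\varphi(x^z)=\varphi(x)^z$. By \eqref{phig}, over $S[1/u]$ we have
\[
g^{-1}g^z\sim A\varphi(h_{j-1})(A^z)^{-1}=\Delta h'(\Delta^z)^{-1}=:h,
\]
where $h'=Q\varphi(h_{j-1})(Q^z)^{-1}\in1+u\mathrm M_n(S)$.

We find two elements that kill the class of $h-1$ in $\mathrm M_n(S[1/u]/uS)$. First, $E^zh=\Delta h'\cdot E^z(\Delta^z)^{-1}$ is integral and congruent to the scalar $E^z$ modulo $u$. So $E^z$ kills the class. Second, the entries of $\Ad(g^{-1})$ are a permutation of those of $\Ad(g)$, so $\beta\beta^z\Ad(h)=\beta\Ad(g^{-1})\cdot\beta^z\Ad(g^z)$ is integral. In particular $\beta\beta^z(h^{-1})_{11}\,h$ is integral. But the first diagonal entry of $\Delta$ is $1$, so $(h^{-1})_{11}=(h'^{-1})_{11}$ is a unit of $S$. Hence $\beta\beta^zh$ is integral, and $u\beta\beta^z$ kills the class.

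Write $u\beta\beta^z=z^au^{2a+1}+puy$ with $y\in S$. By \eqref{small}, the element
\[
E^z-z^{e_L-a}u^{e_L-2a-1}\cdot u\beta\beta^z=p\,\bigl(c^z-z^{e_L-a}u^{e_L-2a}y\bigr)
\]
kills the class as well, and it is $p$ times a unit. Now $S[1/u]/uS$ is free over $\Z/p^{k-j+1}$, so a class killed by $p$ is divisible by $p^{k-j}$. The reduction $h_j$ of $h$ modulo $p^{k-j}$ therefore satisfies \eqref{claim}.

\emph{Step 3: conclusion.} Take $j=k-1$, so that $S_j=\kappa[[u]][z]/(z^q-1)$, and compare the coefficients of $z^0$ in $\Ad(\bar g)^z=\Ad(\bar g)\Ad(h_{k-1})$. On the left we get a matrix over $\kappa((w))$. On the right we get $\Ad(\bar g)$ times a matrix over $\kappa[[u]]$ that is congruent to $1$ modulo $u$. Hence the order $\fM(B)/p$ is spanned over $\kappa[[u]]$ by its intersection with $\mathrm M_n(\kappa((w)))$. This intersection is a $\kappa[[w]]$-order, so it preserves a lattice $g_0\kappa[[w]]^n$. Then $\fM(B)/p\subset g_0\mathrm M_n(\kappa[[u]])g_0^{-1}$, and equality holds because the left side is a maximal order. The lattices $\bar g\kappa[[u]]^n$ and $g_0\kappa[[u]]^n$ are thus homothetic, which shows that $q\mid\lambda$.
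\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(2)]
By Lemma \ref{type} we have $L=F$. Take $s=\lambda/q$ in Lemma \ref{exponents}.
\end{proof}

\subsection{The action of inertia}
To finish the proof of Theorem \ref{local}(1), it is enough by Lemma \ref{period} to show that $e\ge q(p-1)/6$ for $p\ge11$.

Normalize the valuation $v$ of $\C_p^\flat$ by $v(w)=1$, and extend it to vectors by taking the minimum over the coordinates. We may assume that $g_0=U\diag(w^{\nu_1},\dots,w^{\nu_n})$ with $U\in\GL_n(\kappa[[w]])$. By Lemma \ref{exponents},
\begin{equation}\label{delta}
|\nu_j-\nu_l|\le\delta:=\frac{e\,|\Gamma|}{q(p-1)},
\end{equation}
and the integers $\nu_j$ lie in two intervals of length $\delta/p$.

Put $\Lambda=g_0(\Oo^\flat)^n$, and let $I_F$ act on $(\C_p^\flat)^n$ coordinatewise. Since the action on $B/p$ is trivial, Theorem \ref{kisin}(3) shows that $\End(\Lambda)$ is stable. So $\sigma\Lambda$ is homothetic to $\Lambda$ for $\sigma\in I_F$, and comparing determinants gives $\sigma\Lambda=\Lambda$. We obtain a $\kb$-linear action on $\Lb=\Lambda/\mathfrak m\Lambda$. Its endomorphism algebra is the reduction modulo $p$ of
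\[
D=W(\kb)\otimes_\fS\fM(B)\cong\mathrm M_n(W(\kb)).
\]
By Theorem \ref{kisin}(3) and Lemmas \ref{type} and \ref{clifford}(2), $I_F$ acts on the algebra $D$ through a faithful action of $\Gamma$, and $D[1/p]$ contains $\tau$.

For $s\in\Z$, let $\Lb^s$ be the image of $\{y\in\Lambda:v(y)\ge s\}$. It is spanned by the classes of the columns $y_j$ of $g_0$ with $\nu_j\ge s$. Let $\theta(\sigma)\in\kappa^\times$ be the class of $\sigma\pi/\pi$. Then $\sigma w/w\equiv\theta(\sigma)^q$ and $\sigma U\equiv U$ modulo $\mathfrak m$, so $v(\sigma y_j-\theta(\sigma)^{q\nu_j}y_j)>\nu_j$. Thus
\begin{equation}\label{graded}
\sigma\text{ acts on }\Lb^s/\Lb^{s+1}\text{ as the scalar }\theta(\sigma)^{qs}.
\end{equation}
The group $I_L$ acts trivially on $\End(\Lb)$, hence by scalars on $\Lb$, and these are $1$ by \eqref{graded}. So $\Gamma$ acts on $\Lb$. Let $P\subset\Gamma$ be the wild inertia subgroup, and put $m=[\Gamma:P]$.

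\begin{lemma}\label{tame}
If $P=1$, then $e\ge q(p-1)/6$.
\end{lemma}

\begin{proof}
If $m=1$, then $e\ge(p-1)\lambda\ge(p-1)q$. Otherwise let $\sigma$ generate $\Gamma$. The Teichm\"uller lift $\zeta$ of $\theta(\sigma)^q$ is a primitive $m$-th root of unity. By \eqref{delta} and \eqref{graded}, every eigenvalue of $\sigma$ on $D$ has the form $\zeta^a$ with $|a|\le\delta$. Since $\tau$ is nontrivial and has a rational character, these eigenvalues include all the primitive $m'$-th roots of unity $\xi$, for some $m'>1$.

Embed $\Q(\zeta)$ in $\C$ by $\zeta\mapsto\exp(2\pi\sqrt{-1}/m)$. If $\delta<m/6$, then $|1-\xi|<1$ for all these $\xi$. This is impossible, because $\prod_\xi(1-\xi)$ is a nonzero integer. So $\delta\ge m/6$, which is the assertion.
\end{proof}

\begin{lemma}\label{wild}
If $P\ne1$ and $p\ge11$, then $e\ge q(p-3)/4$.
\end{lemma}

\begin{proof}
\emph{Step 1: the group.} The representation $\tau|_P$ is faithful, has dimension at most $21$, and has a rational character. A constituent that is not linear, or is linear of order at least $p^2$, would contribute with its Galois conjugates at least $p(p-1)>21$ to the dimension. So $P$ is elementary abelian. As $3(p-1)>21$, the nontrivial constituents lie on at most two lines in the character group of $P$, and these lines span it. Thus $|P|=pr$ with $r\in\{1,p\}$. A generator of $\Gamma/P$ permutes these lines, so its $2(p-1)$-th power acts trivially on $P$.

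Let $i\ge1$ be the largest integer with $\Gamma_i=P$ in the lower numbering. The group $\Gamma/P$ acts on $\Gamma_i/\Gamma_{i+1}$ through $\theta^i$ \cite[IV, \S2, Proposition 9]{Ser}. Therefore
\begin{equation}\label{mi}
m\le2(p-1)i.
\end{equation}
Also $i\le e_L/(p-1)$ \cite[IV, \S2, Exercise 3]{Ser}, so $1+i<e_L$. For $\sigma,\sigma'\in I_F$ with images in $P$, it follows from \eqref{tilt} and $\sigma w-\sigma'w=(\sigma u-\sigma'u)^q$ that
\begin{equation}\label{distance}
v(\sigma w-\sigma'w)\ge1+i,
\end{equation}
with equality when the images differ modulo $\Gamma_{i+1}$.

\emph{Step 2: a Jordan block.} Since $p\nmid n$, the action of $P$ on $D$ lifts to a linear action on $\widetilde\Lambda=W(\kb)^n$, which is faithful. As $P$ has no nontrivial character with values in $\kb^\times$, the $P$-modules $\widetilde\Lambda/p$ and $\Lb$ are isomorphic. Choose a nontrivial irreducible subrepresentation of $\widetilde\Lambda[1/p]$; if $\Gamma_{i+1}\neq1$, choose it nontrivial on $\Gamma_{i+1}$. Its kernel $P_0$ has order $r$ and meets $\Gamma_{i+1}$ trivially. Its intersection with $\widetilde\Lambda$ is a saturated sublattice isomorphic to $W(\kb)[\zeta_p]$. Fix $\sigma\in P\setminus P_0$. Reducing modulo $p$, we find $x_0\in\Lb$ that is fixed by $P_0$ and satisfies $(\sigma-1)^{p-2}x_0\ne0$.

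\emph{Step 3: interpolation.} We claim that
\begin{equation}\label{gap}
x\in\Lb^s\text{ fixed by }P_0\quad\Longrightarrow\quad(\sigma-1)x\in\Lb^{s+ri}.
\end{equation}
Lift $\sigma$ and the elements of $P_0$ to $\sigma,\sigma_1,\dots,\sigma_r\in I_F$, and put $w'=\sigma w$ and $w_a=\sigma_aw$. By \eqref{distance}, the Lagrange coefficients $c_a=\prod_{b\ne a}(w'-w_b)/(w_a-w_b)$ lie in $\Oo^\flat$. Their sum is $1$.

Lift $x$ to a $\kb$-linear combination $y$ of the columns $y_j$ with $\nu_j\ge s$. This is a vector of Laurent series in $w$ of order at least $s$, and $\sigma y=y(w')$, $\sigma_ay=y(w_a)$. Newton's interpolation formula gives
\[
\sigma y-\sum_ac_a\sigma_ay=y[w_1,\dots,w_r,w']\prod_a(w'-w_a),
\]
where the bracket is the $r$-th divided difference. The $r$-th divided difference of a monomial of degree $l$ is a homogeneous Laurent polynomial of degree $l-r$ with integer coefficients, and all the nodes have valuation $1$. So the right side has valuation at least $s-r+r(1+i)=s+ri$. The left side lies in $\Lambda$ and reduces to $\sigma x-x$. This proves \eqref{gap}.

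\emph{Step 4: conclusion.} For $x\neq0$, the largest $s$ with $x\in\Lb^s$ is one of the $\nu_j$. The vectors $(\sigma-1)^lx_0$, for $0\le l\le p-2$, are nonzero and fixed by $P_0$. By \eqref{gap} they give $p-1$ values of the $\nu_j$ at mutual distance at least $ri$. One of the two intervals of length $\delta/p$ contains at least $(p-1)/2$ of them. With \eqref{mi} we find
\[
\frac{p-3}{2}\,ri\le\frac\delta p=\frac{erm}{q(p-1)}\le\frac{2eri}{q}.\qedhere
\]
\end{proof}

Since $(p-3)/4\ge(p-1)/6$ for $p\ge11$, Lemmas \ref{period}, \ref{tame} and \ref{wild} prove Theorem \ref{local}(1).

\subsection{Examples}\label{examples}
We now prove the last assertion of Theorem \ref{local}. As $e(2,1)=e(2,2)$, we may assume that $p^k>2$. Let $K_0$ be $\Q(\sqrt{-3})$ if $p\ge5$, $\Q(\sqrt{-2})$ if $p=3$, and $\Q(\sqrt{-7})$ if $p=2$. Then $p$ is unramified in $K_0$, and it splits in the last two cases. The ring of integers $\Oo$ of $K_0$ is principal, so there is an elliptic curve $E_0/K_0$ with $\End_{K_0}(E_0)=\Oo$.

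Let $X=\mathrm{Km}(E_0\times E_0)$. The group $\Oo^\times$ acts on $X$ through the first factor. The Galois module $\T_p(X)$ is the transcendental lattice of $E_0\times E_0$, and the action of $\Oo$ on the first factor makes it free of rank one over $\Oo\otimes\Z_p$. The Galois action is $\Oo$-linear and isometric, so it is given by elements of norm one. Modulo $p^k$ we get a character $\psi\colon G_{K_0}\to\mathcal U$, where $\mathcal U\subset(\Oo/p^k)^\times$ is the image of the norm one group.

The order of $\mathcal U$ is $p^{k-1}(p-1)$ if $p$ splits and $p^{k-1}(p+1)$ if $p$ is inert. The group $\Oo^\times$, of order $6$ for $p\ge5$ and $2$ otherwise, injects into $\mathcal U$. In every case its index is $e(p,k)$.

Let $K$ be the fixed field of $\psi^{-1}(\Oo^\times)$, so that $[K:K_0]\le e(p,k)$. The restriction of $\psi$ is a homomorphism $G_K\to\Oo^\times\subset\mathrm{Aut}(X_K)$. Twisting by it or by its inverse, we obtain a form of $X_K$ whose transcendental lattice is $\T_p(X)$ with the action multiplied by $\psi^{-1}$. This form has full level $p^k$. The primes of $K$ above $p$ have ramification index at most $[K:K_0]$, and at least $e(p,k)$ by Theorem \ref{local}(1). So these three numbers are equal, and the proof of Theorem \ref{local} is complete.

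\section{Fields of definition}

We return to the situation of Theorem \ref{descent}. A \emph{twist} of $\rho_f$ is a continuous representation $\rho'$ of $G_K$ on $\T(Y)\otimes\A_f$ such that $\rho'(\sigma)\rho_f(\sigma)^{-1}$ is a Hodge isometry of $\T(Y,\Q)$ for every $\sigma$, and is the identity on an open subgroup.

\begin{prop}\label{twists}
The representations on $\T(Y)\otimes\A_f$ that come from models of $Y$ over $K$ are exactly the twists of $\rho_f$ that satisfy conditions (a) and (b) of Theorem \ref{descent}.
\end{prop}

\begin{proof}
The isometry $f$ is induced by an algebraic cycle \cite{Bus}, so its conjugates are again Hodge isometries. The conjugates of $Y$ over $\overline\Q$ are thus isogenous to $X_\C$ and fall into countably many isomorphism classes. Hence $Y$ is defined over $\overline\Q$, as in \cite[\S4]{Bal}. For any model of $Y$ over a number field, $f$ is defined over a finite extension.

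For $\sigma\in G_K$, let $s_\sigma\colon \mathrm H^2_{\text{\'et}}(Y,\widehat\Z(1))\to \mathrm H^2_{\text{\'et}}(Y^\sigma,\widehat\Z(1))$ be the transport of structure. On transcendental lattices, $s_\sigma\rho_f(\sigma)^{-1}=(f^\sigma)^{-1}f$ is a rational Hodge isometry. A model with descent datum $a_\sigma\colon Y\to Y^\sigma$ has Galois action $a_\sigma^*s_\sigma$. Its transcendental part is therefore a twist of $\rho_f$. It satisfies (a), and the action on $\NS(Y)$ is a lift as in (b).

Conversely, let $\rho'$ be a twist satisfying (a), and let $\nu$ be a lift as in (b). The group $\mathrm O^+(\NS(Y))$ is the semidirect product of the Weyl group, which is normal and acts trivially on $A_Y$, and of the stabilizer of the ample cone. Composing $\nu$ with the projection, we may assume that it preserves the ample cone.

By \cite[Corollary 1.5.2]{Nik}, applied over $\widehat\Z$, the sum $\rho'\oplus\nu$ extends to a representation $\widetilde\rho$ on $\mathrm H^2_{\text{\'et}}(Y,\widehat\Z(1))$. The isometry $s_\sigma\widetilde\rho(\sigma)^{-1}$ is rational and Hodge on both summands. It is $\widehat\Z$-integral, hence integral, and it preserves ample classes. By the global Torelli theorem it equals $(a_\sigma)_*$ for a unique isomorphism $a_\sigma\colon Y\to Y^\sigma$. The composite $(a_{\sigma'})^\sigma a_\sigma$ induces
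\[
s_\sigma\bigl(s_{\sigma'}\widetilde\rho(\sigma')^{-1}\bigr)s_\sigma^{-1}\cdot s_\sigma\widetilde\rho(\sigma)^{-1}=s_{\sigma\sigma'}\widetilde\rho(\sigma\sigma')^{-1},
\]
so it equals $a_{\sigma\sigma'}$.

Choose a model of $Y$ over some number field. On a small open subgroup of $G_K$ its Galois action agrees with $\widetilde\rho$, so its descent datum agrees with $(a_\sigma)$. Our datum is therefore continuous, and it is effective because $Y$ is projective. The resulting model has Galois action $\widetilde\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
The isogeny $f$ is defined over $K$ for a given model exactly when the representation of that model is $\rho_f$. This gives the first assertion. In the totally real case the only Hodge isometries are $\pm1$, so the twists are the products of $\rho_f$ with characters $G_K\to\{\pm1\}$. Such a twist does not affect (a). The second assertion follows because $\mathrm O(\NS(Y))=\{\pm1\}\times\mathrm O^+(\NS(Y))$.
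\end{proof}

This removes the hypothesis on $\NS(\overline X)$ from \cite[Corollary 1.2(1)]{Val}.

\begin{cor}
Let $X/K$ be any K3 surface and let $d$ be prime to $|A_X|$. If $\ell\subset\Br(\overline X)[d]$ is a $G_K$-stable isotropic line, then the neighbor $(X_\ell,f_\ell)$ of \cite{Val} can be defined over $K$.
\end{cor}

\begin{proof}
The completion of the neighboring lattice is determined by $\ell$, so it is stable. It coincides with that of $\T(X)$ at the primes dividing $|A_X|$, and $X_\ell$ is obtained by gluing the neighboring lattice to $\NS(\overline X)$ along $A_X$. The Galois action on $\NS(\overline X)$ is therefore a lift as in (b).
\end{proof}

\section{Uniformity over number fields}

\begin{proof}[Proof of Theorem \ref{global}]
For each prime $p$ one has $N=\sum_{v\mid p}e_vf_v$, where $e_v$ and $f_v$ are the ramification indices and residue degrees. So (1) and (2) follow from Theorem \ref{local}(1), applied at all the places above $p$.

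By (1), for (3) it suffices to bound $\rad(d)$. If $d$ has at most one odd prime factor, then $\rad(d)\le2(6N+1)$. Otherwise, Theorem \ref{local}(2) applies with $k=1$ at every place above a prime $p\ge5$ dividing $d$. Summing over these places gives an integer $s\ge1$ with $(p-1)s\le N\le(p+1)s$. Hence
\[
|ps-N|\le s\le N/(p-1).
\]
Put $y=2+\sqrt{N\log2N}$. Every prime factor $p>y+1$ of $d$ divides a positive integer at distance at most $N/y$ from $N$. There are at most $2N/y+1$ such integers, and each is at most $2N$. The product of the primes up to $y+1$ is at most $4^{y+1}$. Therefore $\rad(d)\le4^{y+1}(2N)^{2N/y+1}$, which proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{content}]
After an extension of degree at most $|\GL_{20}(\Z/3)|$, the Galois action on $\NS(\overline Y)$ is trivial, and so is the action on $A_Y$. If the form on $T=\T(Y_\C)$ is divisible by $b$, then $T/bT\cong b^{-1}T/T$ is a Galois submodule of $A_Y$. So $Y$ has full level $b$, and Theorem \ref{global} bounds $b$. In the situation of the second assertion no extension is needed, and we can take $b=d^2$. Then $d$ divides $d^2/\rad(d)$, which divides $2N$.
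\end{proof}

When $\rho(\overline X)\ge12$, each lattice $d\cdot\T(X_\C)$ embeds primitively in the K3 lattice \cite[Corollary 1.12.3]{Nik}, so it is the transcendental lattice of a K3 surface $Y_d$. All these surfaces satisfy condition (a) of Theorem \ref{descent}. By Corollary \ref{content}, every field of definition of $Y_d$ has degree at least $d/(2\,|\GL_{20}(\Z/3)|)$. So condition (b) cannot be recovered from (a) by an extension of bounded degree.

\end{document}
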